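# Classification of circle cocycles by Euler classes and genus-two Euler numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savini proved that, over an ergodic probability measure preserving action, a cocycle into $\mathrm{Homeo}^+(S^1)$ is classified up to semicohomology by its Euler class in $H^2_b(\Gamma;L^\infty(\Omega,\mathbb Z))$. We extend this to all discrete measured groupoids and determine which classes occur. In the ergodic case we determine the fibres of the real Euler class and compute the distance between any two such classes. For ergodic measure preserving equivalence relations, we show that the real class is recovered isometrically from an ordinary class with trivial real coefficients on the full group. In particular, two proximal cocycles are cohomologous if and only if they give the same Euler number to every homomorphism from the genus-two surface group to the full group.

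## 1. Introduction

### Setting

Let $G$ be a *discrete measured groupoid* over a standard probability space $(\Omega,\mu)$. This is a standard Borel groupoid with countable-to-one source and range maps $s,r$, in which the saturation of a null set is null. Examples are nonsingular actions of countable groups and nonsingular countable equivalence relations. All objects are Borel, and invariant null sets are discarded freely. The fibres of $s$ and $r$ have Borel enumerations, so sums and suprema over them are Borel. We write pmp for probability measure preserving.

For $\mathbb K=\mathbb Z$ or $\mathbb R$, the group $H^2_b(G;\mathbb K)$ consists of the bounded 2-cocycles on composable pairs, modulo coboundaries $\delta u(g,h)=u(g)+u(h)-u(gh)$ with $u$ bounded. For $\mathbb K=\mathbb R$ it carries the seminorm induced by the essential supremum. For an action of $\Gamma$, this group is $H^2_b(\Gamma;L^\infty(\Omega,\mathbb K))$; compare [SS1].

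Let $S^1=\mathbb R/\mathbb Z$ and $H=\mathrm{Homeo}^+(S^1)$. Let $M$ be the set of non-decreasing maps $F:\mathbb R\to\mathbb R$ with $F(x+1)=F(x)+1$. A self-map of $S^1$ is *monotone* if it lifts to $M$. These are the non-decreasing degree one maps of [BFH, Sa].

A *circle cocycle* is a Borel homomorphism $\sigma:G\to H$. Let $\bar\sigma(g)$ be the lift of $\sigma(g)$ with $\bar\sigma(g)(0)\in[0,1)$. Then
$$\bar\sigma(g)\bar\sigma(h)=\bar\sigma(gh)+c_\sigma(g,h),\qquad c_\sigma(g,h)\in\{0,1\}.$$
The defect $c_\sigma$ defines the *parametrized Euler classes* $e_{\mathbb K}(\sigma)\in H^2_b(G;\mathbb K)$. The defect of any other family of lifts with bounded values at $0$ represents the same classes.

A family $(\psi_\omega)$ *intertwines $\sigma$ with $\sigma'$* if $\psi_{r(g)}\sigma(g)=\sigma'(g)\psi_{s(g)}$. Two cocycles are *cohomologous* if a family in $H$ intertwines them. They are *semicohomologous* if there are monotone intertwining families in both directions. We call $\sigma$:

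- *elementary* if it preserves a family $(m_\omega)$ of probability measures on $S^1$;
- *minimal* if the only invariant family of nonempty closed sets is $S^1$;
- *proximal* if, for every non-null $A\subset\Omega$, closed arc $I\ne S^1$ and nonempty open arc $J$, almost every $\omega$ is the source of an arrow $g$ with $r(g)\in A$ and $\sigma(g)I\subset J$;
- a *$k$-fold lift* of $\pi$ if $k\,\sigma(g)(x)=\pi(g)(kx)$ in $S^1$.

### Previously known results

For a countable group, that is, when $\Omega$ is a point, Ghys [G1] proved that $e_{\mathbb Z}$ classifies circle actions up to semiconjugacy and described its image; see also [BFH]. Margulis [Ma] and Ghys [G2] reduced non-elementary actions to finite lifts of proximal ones. Burger [Bu] proved that such a $k$-fold lift has $\|e_{\mathbb R}\|=1/2k$ and that non-conjugate proximal actions have classes at distance $1$. He also determined the fibres of $e_{\mathbb R}$.

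For cocycles, the best general classification I know is Savini's [Sa, Theorem 1], for free pmp actions. Equality of $e_{\mathbb Z}$ implies semicohomology, and the converse holds if the action is ergodic. Savini also shows that $e_{\mathbb R}(\sigma)=0$ exactly when $\sigma$ is semicohomologous to a rotation cocycle. Bader, Furman and Shaker [BFS] used boundary maps to prove superrigidity theorems for circle cocycles of higher rank groups.

### New results

**Theorem A.** *Let $G$ be any discrete measured groupoid.*

1. *The map $e_{\mathbb Z}$ is a bijection from semicohomology classes of circle cocycles onto the set of classes in $H^2_b(G;\mathbb Z)$ that have a $\{0,1\}$-valued representative.*
2. *Two cocycles are semicohomologous if and only if a third cocycle is intertwined with each of them by continuous monotone maps.*

This removes ergodicity, invariance of the measure and freeness from Savini's theorem, and it identifies the image. Part (2) relates his definition to the continuous intertwiners of [BFS].

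Write $C_k=\frac1k\mathbb Z/\mathbb Z$ and $C_\infty=\mathbb R/\mathbb Z$, and put $1/\infty=0$.

**Theorem B.** *Let $G$ be ergodic.*

1. *Every non-elementary $\sigma$ is semicohomologous to a $k$-fold lift of a proximal cocycle $\pi$. The integer $k$ and the cohomology class of $\pi$ are unique. For elementary $\sigma$, put $k=\infty$.*
2. *We have $\|e_{\mathbb R}(\sigma)\|=\frac1{2k}$. If $\sigma,\sigma'$ are non-elementary, with data $(k,\pi)$ and $(k',\pi')$, then*
$$\|e_{\mathbb R}(\sigma)-e_{\mathbb R}(\sigma')\|=\begin{cases}\left|\frac1{2k}-\frac1{2k'}\right|&\text{if $\pi,\pi'$ are cohomologous,}\\[2pt] \frac1{2k}+\frac1{2k'}&\text{otherwise.}\end{cases}$$
3. *The semicohomology classes with the same real class as $\sigma$ form a torsor under $H^1(G;C_k)$. A pair $(k,\pi)$, with $\pi$ proximal, occurs if and only if $c_\pi$ is a coboundary modulo $k$.*

So for proximal cocycles, equality of the integral classes can be replaced by the condition that the real classes are at distance less than $1$.

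The main result has no counterpart for groups. Let $R$ be a pmp countable equivalence relation, with $(\omega',\omega)$ the arrow from $\omega$ to $\omega'$. Its full group $[R]$ consists of the automorphisms of $(\Omega,\mu)$ with graph in $R$; we treat it as an abstract group. The cocycle
$$\hat c_\sigma(S,T)(\omega)=c_\sigma\big((ST\omega,T\omega),(T\omega,\omega)\big)$$
and its integral over $\Omega$ define classes in *ordinary* group cohomology,
$$\mathrm{Eu}(\sigma)\in H^2([R];L^\infty(\Omega,\mathbb Z)),\qquad \mathrm{eu}(\sigma)\in H^2([R];\mathbb R).$$
The seminorm of an ordinary real class is the infimum of the sup norms of its representatives. Let $\Sigma_d$ be the closed oriented surface of genus $d$. A homomorphism $\rho:\pi_1\Sigma_d\to[R]$ has *Euler number* $\chi_\sigma(\rho)=\langle\rho^*\mathrm{eu}(\sigma),[\Sigma_d]\rangle$.

**Theorem C.** *Let $R$ be a pmp countable equivalence relation on a non-atomic space, and let $\sigma,\sigma'$ be circle cocycles.*

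1. *They are semicohomologous if and only if $\mathrm{Eu}(\sigma)=\mathrm{Eu}(\sigma')$.*
2. *If $R$ is ergodic, there is $\rho:\pi_1\Sigma_2\to[R]$ such that*
$$\|e_{\mathbb R}(\sigma)-e_{\mathbb R}(\sigma')\|=\|\mathrm{eu}(\sigma)-\mathrm{eu}(\sigma')\|=\tfrac12\,|\chi_\sigma(\rho)-\chi_{\sigma'}(\rho)|.$$
3. *If $R$ is ergodic and $\sigma$ is non-elementary, then $R$ contains the orbits of an essentially free action of $C_2*C_2*C_2$, and hence of $F_2$.*

Theorems B and C give the following at once.

**Corollary D.** *Let $R$ be as in Theorem C and ergodic. Two proximal cocycles are cohomologous if and only if their genus-two Euler numbers agree. A cocycle is elementary if and only if all its genus-two Euler numbers vanish.*

Genus two is optimal, since bounded classes vanish on tori. Remark 10 shows that the full group cannot be replaced by a group generating $R$. Theorem C(3) is a Tits alternative, analogous to Bowen's for bundles of hyperbolic spaces [Bo].

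## 2. Proof of Theorem A

A *morphism* from $\sigma$ to $\sigma'$ is a family $F_\omega\in M$ such that
$$F_{r(g)}\,\bar\sigma(g)=\bar\sigma'(g)\,F_{s(g)}+u(g)\tag{1}$$
for some $u:G\to\mathbb Z$.

**Lemma 1.** *An intertwining family of non-constant monotone maps lifts to a morphism.*

*Proof.* Let $F\in M$ lift a non-constant map $\psi$, and choose $y\in(0,1)$ with $\psi(y)\neq\psi(0)$. Let $x\in(0,1)$. If $\psi(x)\ne\psi(0)$, then $F(x)$ is the lift of $\psi(x)$ in $(F(0),F(0)+1)$. Otherwise $F(x)$ equals $F(0)$ if $x<y$, and $F(0)+1$ if $x>y$. Thus $F$ is unique up to an additive integer.

For a family, choose $y$ measurably and normalize by $F_\omega(0)\in[0,1)$. The description above shows that $(F_\omega)$ is Borel, and uniqueness of lifts gives (1). ∎

**Lemma 2.** *The following are equivalent: (i) $e_{\mathbb Z}(\sigma)=e_{\mathbb Z}(\sigma')$; (ii) there is a morphism from $\sigma$ to $\sigma'$; (iii) $\sigma$ and $\sigma'$ are semicohomologous.*

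*Proof.* The equivalence of (i) and (ii) is Ghys's argument, as used in [Sa].

Assume (ii), and normalize so that $F_\omega(0)\in[0,1)$. Evaluating (1) at $0$ gives $|u|\le1$. Applying (1) to $g$, $h$ and $gh$ gives $c_\sigma-c_{\sigma'}=\delta u$. This proves (i).

Conversely, let $c_\sigma-c_{\sigma'}=\delta u$ with $u$ bounded. The lifts $f(g)=\bar\sigma'(g)+u(g)$ have defect $c_\sigma$. The supremum
$$F_\omega=\sup_{s(h)=\omega}f(h)^{-1}\bar\sigma(h)$$
is finite and belongs to $M$. The identity $f(h)^{-1}\bar\sigma(h)\bar\sigma(g)=f(g)f(hg)^{-1}\bar\sigma(hg)$ gives (1). So (i) implies (ii). Since (i) is symmetric, it also implies (iii).

Assume (iii). Split $\Omega$ into three invariant sets: the set where the first intertwiner is non-constant, the set where only the second is, and the set where both are constant. These sets are measurable, because non-constancy is an analytic condition. On the first two, Lemma 1 gives a morphism in one direction. On the third there are equivariant points for $\sigma$ and $\sigma'$, with lifts $a_\omega,a'_\omega\in[0,1)$, and $F_\omega(x)=a'_\omega+\lfloor x-a_\omega\rfloor$ is a morphism. So $c_\sigma-c_{\sigma'}$ has a bounded integral primitive on each of the three sets, which proves (i). ∎

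**Proof of A(2).** One direction follows from Lemmas 1 and 2. For the other, take a morphism $F$ and its completed graphs
$$L_\omega=\{(x,y):F_\omega(x-)\le y\le F_\omega(x+)\}.$$
The map $(x,y)\mapsto(x+y)/2$ identifies $L_\omega/\mathbb Z(1,1)$ with $S^1$. The product map $\bar\sigma(g)\times(\bar\sigma'(g)+u(g))$ takes $L_{s(g)}$ onto $L_{r(g)}$. Its two factors have the same defect, so these maps induce a circle cocycle. The two coordinate projections are the required continuous monotone maps. (For groups this is Calegari's monotone equivalence [Ca].) ∎

**Proof of A(1).** By Lemma 2, it remains to realize a given $\{0,1\}$-valued cocycle $c$. We do not assume that $c$ is normalized.

Let $\tilde G=G\times\mathbb Z$, with product $(g,m)(h,n)=(gh,m+n+c(g,h))$. Its unit at $\omega$ is $e_\omega=(1_\omega,-c(1_\omega,1_\omega))$. Put $\ell(g,m)=m$ and $(g,m)+j=(g,m+j)$. Then
$$\ell(ab)-\ell(a)-\ell(b)\in\{0,1\}.$$

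On $Y_\omega=\{a\in\tilde G:r(a)=\omega\}$, write $a\to b$ if $\ell(a^{-1}b)\ge0$. By the last display, both $\to$ and its negation are transitive. Define
$$a\preceq b\iff a\to b\ \text{ or }\ b\not\to a.$$
This relation is total and invariant under left multiplication. To see that it is transitive, suppose $a\preceq b\preceq b'$. If both relations hold by the same alternative, use the transitivity just noted. In the two mixed cases, $b'\to a$ would contradict transitivity of $\to$.

Since $\ell(e_\omega)\in\{0,-1\}$, we have $a\preceq a+1$ and $a+1\not\preceq a$. The definition also gives
$$e_\omega+\ell(a)\preceq a\preceq e_\omega+\ell(a)+1.\tag{2}$$

Let $\bar Y_\omega$ be the linearly ordered quotient of $Y_\omega$. Order $\bar Y_\omega\times\mathbb Q$ lexicographically, with $\mathbb Z$ acting on the first factor, and put $o=(e_\omega,0)$. By (2), the interval $[o,o+1)$ is a fundamental domain. It is a countable dense order with a least and no greatest element.

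Cantor's back-and-forth construction, using a Borel enumeration and always taking the first admissible element, identifies this interval with $\mathbb Q\cap[0,1)$ in a way that is Borel in $\omega$. Extend this to a $\mathbb Z$-equivariant order isomorphism $\bar Y_\omega\times\mathbb Q\cong\mathbb Q$.

Left multiplication by $a\in\tilde G$ becomes an order automorphism of $\mathbb Q$. It extends to a homeomorphism $\tilde\sigma(a)\in M$, and $\tilde\sigma(a+1)=\tilde\sigma(a)+1$. Hence $\tilde\sigma$ induces a circle cocycle $\sigma$. The lifts $\tilde\sigma(g,0)$ have defect $c$, and by (2) they send $0$ into $[0,1]$. Therefore $e_{\mathbb Z}(\sigma)=[c]$. ∎

## 3. Reduction to proximal cocycles

In Sections 3 and 4, $G$ is ergodic.

Suppose $\sigma$ preserves a family $(m_\omega)$. Let $D_\omega\in M$ be the right-continuous distribution function of the periodic lift of $m_\omega$, with $D_\omega(0)=0$. For every lift $f$ of $\sigma(g)$,
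$$D_{r(g)}(f(x))=D_{s(g)}(x)+D_{r(g)}(f(0)).\tag{3}$$
So $D$ is a morphism from $\sigma$ to a rotation cocycle $\alpha:G\to\mathbb R/\mathbb Z$. Since $c_\alpha=\delta\bar\alpha$, where $\bar\alpha\in[0,1)$ lifts $\alpha$, we get $e_{\mathbb R}(\sigma)=0$.

Intertwiners push invariant measures forward. Hence being elementary is a semicohomology invariant.

**Proposition 3.** *A non-elementary cocycle is semicohomologous to a $k$-fold lift of a proximal cocycle, for some $k\geq1$.*

*Proof.* **Step 1: a minimal model.** Consider the invariant families $K=(K_\omega)$ of nonempty closed sets, modulo null sets. The quantity $\iint\operatorname{dist}(x,K_\omega)\,dx\,d\mu$ is bounded and increases strictly when $K$ decreases. So every chain has a lower bound, namely the intersection of a sequence along which this quantity tends to its supremum. Let $K$ be a minimal family.

Since $\sigma$ is non-elementary and $G$ is ergodic, $K_\omega$ is almost surely infinite. The derived sets then form an invariant Borel family of nonempty closed sets, so $K_\omega$ is perfect.

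By measurable selection, choose non-atomic probability measures with supports $K_\omega$. Their distribution functions induce continuous monotone maps $\psi_\omega$, which collapse exactly the closures of the gaps of $K_\omega$. Hence $\sigma$ descends to a cocycle $\sigma'$, semicohomologous to $\sigma$ by Lemmas 1 and 2. If $L$ is a $\sigma'$-invariant family of nonempty closed sets, then $K\cap\psi^{-1}L$ is nonempty and invariant. It therefore equals $K$, and $L=S^1$. So we may assume that $\sigma$ is minimal.

**Step 2: the centralizer.** Let $Z(\sigma)$ be the set of families $F_\omega\in M$ with $F_{r(g)}\bar\sigma(g)=\bar\sigma(g)F_{s(g)}$. For such a family, the closure of the image of $F_\omega$ and the support of $dF_\omega$ project to invariant families of nonempty closed sets. By minimality, $F_\omega$ is continuous and strictly increasing. Thus $Z(\sigma)$ is a group.

The fixed sets of the $F_\omega$ are also invariant. By ergodicity and minimality, either $F=\mathrm{id}$, or $F_\omega(x)>x$ for almost all $\omega$ and all $x$, or the reverse inequality holds. So pointwise comparison is a bi-invariant total order on $Z(\sigma)$.

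This order is Archimedean. Indeed, if $F>\mathrm{id}$ then $F^n_\omega(0)\to\infty$. Given $F'$, some $n$ has $F^n_\omega(0)>F'_\omega(0)$ on a non-null set, and then $F^n>F'$. Hölder's theorem gives an order-preserving group embedding $t:Z(\sigma)\to\mathbb R$ sending the unit translation to $1$.

Suppose the image of $t$ is dense. Take a countable subgroup $Z_0$ that has dense image and contains the unit translation, and put
$$D_\omega(x)=\sup\{t(F):F\in Z_0,\ F_\omega(0)\le x\}.$$
Then $D_\omega\in M$, and $D_\omega F_\omega=D_\omega+t(F)$ for $F\in Z_0$. By monotonicity and density,
$$D_\omega(y)-D_\omega(x)=\sup\{t(F):F\in Z_0,\ F_\omega(x)\le y\}.$$
The right side is invariant under the lifts of $\sigma$. So the measures $dD_\omega$ give an invariant family of probability measures on $S^1$, a contradiction.

Hence $Z(\sigma)=\langle\theta\rangle$, where $\theta^k$ is the unit translation for some $k\ge1$. Map $[0,\theta_\omega(0)]$ affinely onto $[0,1/k]$ and extend equivariantly. After conjugating by these homeomorphisms, we have $\theta_\omega(x)=x+1/k$. The maps $x\mapsto k\bar\sigma(g)(x/k)$ now induce a cocycle $\pi$, of which $\sigma$ is a $k$-fold lift. If $F\in Z(\pi)$, then $x\mapsto F(kx)/k$ lies in $Z(\sigma)$. So $Z(\pi)$ consists of the integer translations.

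**Step 3: proximality.** Let $A$ be non-null and let $a<b<a+1$. Define
$$F_\omega(x)=\sup\{f(b):\ f\text{ lifts some }\pi(g)\text{ with } s(g)\in A,\ r(g)=\omega,\text{ and }f(a)<x\}.$$
The set is nonempty by ergodicity, and $F_\omega(x)\le x+1$. By construction $F\in Z(\pi)$, so $F$ is an integer translation. For $\omega\in A$ and $a<x<b$, the unit arrow gives $F_\omega(x)\ge b>x$. Therefore $F_\omega(x)=x+1$.

Thus, for almost every $\omega$ and all $x\le y<x+1$, there are $g$ and $f$ as above with $f(a)<x\le y<f(b)$. Then $\pi(g^{-1})$ maps the arc $[x,y]$ into the arc $(a,b)$. ∎

If $\sigma$ is a $k$-fold lift of $\pi$, the lifts $x\mapsto k\bar\sigma(g)(x/k)$ of $\pi(g)$ have defect $kc_\sigma$. Hence
$$e_{\mathbb R}(\sigma)=\tfrac1k\,e_{\mathbb R}(\pi).\tag{4}$$

Proximal cocycles are minimal. Indeed, a proper invariant family of nonempty closed sets would miss a fixed open arc over a non-null set. This contradicts the definition, applied to two closed arcs covering $S^1$.

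## 4. Proof of Theorem B

This section adapts known boundary methods: Furstenberg's martingale argument, its circle versions [DKN, BFS, Bu], and Kaimanovich's proof of double ergodicity [Ka]. For boundaries of groupoids see also [SS2].

### The random walk

Choose an inversion-invariant probability measure $\nu$ on $G$ equivalent to the integral of the counting measures on the fibres of $r$. Put $\mu_0=r_*\nu=s_*\nu$, which is equivalent to $\mu$. Write
$$\nu=\int\sum_{r(g)=\omega}p(g)\,\delta_g\,d\mu_0(\omega),\qquad p>0.$$

A *path from $\omega$* is a sequence $\xi=(g_1,g_2,\dots)$ with $r(g_1)=\omega$ and $r(g_{n+1})=s(g_n)$. The transition probabilities $p$ define a law $P_\omega$ on such paths. Put
$$X_n=g_1\cdots g_n,\qquad \omega_n=s(g_n),\qquad P^{(j)}=\int P_\omega^{\otimes j}\,d\mu_0(\omega).$$

Since $\nu$ is symmetric, a pair $(\eta,\xi)$ with law $P^{(2)}$ is the reversed past and the future of a two-sided stationary Markov chain. Its shift is
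$$\Theta(\eta,\xi)=\big((g_1^{-1},\eta),(g_2,g_3,\dots)\big),$$
and it preserves $P^{(2)}$. Invariant events of a stationary Markov chain come from invariant sets of states. As $p>0$ and $G$ is ergodic, $\Theta$ is ergodic.

**Proposition 4.** *Let $\pi$ be proximal. After replacing $\pi$ by a cohomologous cocycle, there is a map $\varphi$ from paths to $S^1$ such that:*

- *(a) $\pi(X_n)_*\mathrm{Leb}\to\delta_{\varphi(\xi)}$ almost surely;*
- *(b) $\varphi(g,\xi)=\pi(g)\varphi(\xi)$ for every $g$ and $P_{s(g)}$-almost every $\xi$;*
- *(c) under $P_\omega$, the law of $\varphi$ is Lebesgue measure.*

*Proof.* The families of probability measures form a weak\* compact convex subset of the dual of $L^1(\mu_0;C(S^1))$. The Markov–Kakutani theorem gives a family with
$$m_\omega=\sum_{r(g)=\omega}p(g)\,\pi(g)_*m_{s(g)}.\tag{5}$$
Equation (5) gives $\pi(g)\operatorname{supp}m_{s(g)}\subset\operatorname{supp}m_{r(g)}$, and applying this to $g^{-1}$ gives equality. By minimality, $m_\omega$ has full support.

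Let $a(\omega)$ be the largest mass of an atom of $m_\omega$. By (5), $a(\omega)\le\sum p(g)a(s(g))$. Both sides have the same integral, so equality holds. It follows that $\int(a\circ r-a\circ s)^2d\nu=0$, so $a$ is constant. If $a>0$, then (5) shows that the atoms of mass $a$ form an invariant family of finite sets, contradicting minimality. So $m_\omega$ is non-atomic.

The martingale $m_n=\pi(X_n)_*m_{\omega_n}$ converges almost surely to a measure $m_\xi$, whose $P_\omega$-mean is $m_\omega$. The increments of a bounded martingale are square-summable in $L^2$. Hence, almost surely, for all $f$ in a countable dense subset of $C(S^1)$,
$$\sum_{r(g)=\omega_n}p(g)\,\big|\pi(X_ng)_*m_{s(g)}(f)-m_n(f)\big|^2\longrightarrow0.\tag{6}$$

Fix $\varepsilon>0$ and three disjoint nondegenerate closed arcs $I_1,I_2,I_3$. Some nonempty open arc $J$ has $m_\omega(J)<\varepsilon$ for all $\omega$ in a non-null set. Apply proximality to the closure of $S^1\setminus I_i$ and invert the resulting arrow. For almost every $\omega$, this gives arrows $h_1,h_2,h_3$ with range $\omega$ and
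$$\pi(h_i)_*m_{s(h_i)}(I_i)>1-\varepsilon.$$

On some non-null set of $\omega$, the three numbers $p(h_i)$ are bounded below. The walk almost surely visits this set infinitely often. Along these times, (6) shows that each of the three measures $\pi(X_nh_i)_*m_{s(h_i)}$ tends to $m_\xi$. Pass to a subsequence along which the disjoint arcs $\pi(X_n)I_i$ have Hausdorff limits $L_i$. Then $m_\xi(L_i)\ge1-\varepsilon$.

The set $L_1\cap L_2\cap L_3$ has at most one point. If it had two, choose a point in each of the two open arcs between them. For large $n$, each of three disjoint arcs would contain one of these two chosen points, which is impossible. So $m_\xi$ has an atom of mass at least $1-3\varepsilon$. Letting $\varepsilon\to0$ gives $m_\xi=\delta_{\varphi(\xi)}$.

Finally, conjugate by the distribution functions of the $m_\omega$, so that $m_\omega=\mathrm{Leb}$. This gives (a) and (c), and (b) follows from (a). ∎

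We normalize proximal cocycles $\pi_i$ in this way and write $\varphi_i$ for their boundary maps. Let $\mathrm{or}:(S^1)^3\to\{-1,0,1\}$ be the orientation cocycle, and put
$$o_i(\xi_0,\xi_1,\xi_2)=\mathrm{or}\big(\varphi_i(\xi_0),\varphi_i(\xi_1),\varphi_i(\xi_2)\big).$$
By (c), $o_i=\pm1$ holds $P^{(3)}$-almost surely.

**Lemma 5.** *If $o_1=o_2$ almost surely, then $\pi_1$ and $\pi_2$ are cohomologous.*

*Proof.* By (c), the probability that $o_i=1$ given $\xi_0,\xi_2$ is the length of the positive arc from $\varphi_i(\xi_0)$ to $\varphi_i(\xi_2)$. Hence $\varphi_2-\varphi_1$ is $P_\omega$-almost surely a constant $\beta(\omega)\in S^1$. By (b), (c) and $p(g)>0$,
$$\pi_2(g)\big(x+\beta(s(g))\big)=\pi_1(g)(x)+\beta(r(g))$$
for almost every $x$. By continuity this holds for all $x$. ∎

### The seminorm

Identify a 2-cochain $c$ with the left-invariant function $c(g_0^{-1}g_1,g_1^{-1}g_2)$ of three arrows with a common range, and treat 1-cochains likewise. Put
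$$O_\sigma(g_0,g_1,g_2)=\iiint\mathrm{or}\big(\sigma(g_0)x_0,\sigma(g_1)x_1,\sigma(g_2)x_2\big)\,dx_0\,dx_1\,dx_2 .$$
The usual relation between the Euler and orientation cocycles gives
$$e_{\mathbb R}(\sigma)=-\tfrac12[O_\sigma],\qquad\text{so}\qquad\|e_{\mathbb R}(\sigma)\|\le\tfrac12.\tag{7}$$
To check this, let $\kappa(t)=(\lfloor t\rfloor+\lceil t\rceil)/2$. The function $\kappa(y-x)$ is invariant under the homeomorphisms in $M$, and
$$\kappa(y-x)+\kappa(w-y)-\kappa(w-x)=\tfrac12\mathrm{or}(x,y,w).$$
So the bounded function $q(g)=\int_0^1\!\int_0^1\kappa(\bar\sigma(g)y-x)\,dx\,dy$ satisfies $\delta q=\frac12O_\sigma+c_\sigma$.

**Lemma 6.** *For proximal $\pi_1,\pi_2$ and real $t_1,t_2$,*
$$\|t_1e_{\mathbb R}(\pi_1)+t_2e_{\mathbb R}(\pi_2)\|\ge\tfrac12\|t_1o_1+t_2o_2\|_\infty.$$

*Proof.* By (7), it suffices to show that $\|C\|_\infty\ge\|t_1o_1+t_2o_2\|_\infty$ whenever
$$C=t_1O_{\pi_1}+t_2O_{\pi_2}+\delta u$$
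with $u$ a bounded invariant function of pairs. Antisymmetrization commutes with $\delta$, fixes $O_{\pi_i}$ and does not increase norms. So we may assume that $u$ is antisymmetric. Put
$$U_N(\eta,\xi)=N^{-2}\sum_{a,b=1}^Nu(X_a(\eta),X_b(\xi)).$$

By invariance of $u$, composing with $\Theta$ replaces $(a,b)$ by $(a-1,b+1)$. Hence $\|U_N\circ\Theta-U_N\|_\infty\le4\|u\|_\infty/N$. Every weak\* limit point of $(U_N)$ is therefore $\Theta$-invariant, hence constant. By antisymmetry $\int U_N\,dP^{(2)}=0$. So $U_N\to0$ weak\*.

Now average $C(X_{a_0}(\xi_0),X_{a_1}(\xi_1),X_{a_2}(\xi_2))$ over $1\le a_0,a_1,a_2\le N$. The contribution of $\delta u$ tends to $0$ weak\* in $L^\infty(P^{(3)})$. The contribution of $O_{\pi_i}$ tends to $o_i$ almost surely, by (a) and the continuity of $\mathrm{or}$ at distinct triples. Thus $t_1o_1+t_2o_2$ is a weak\* limit of functions bounded by $\|C\|_\infty$. ∎

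**Proof of B(1) and B(2).** Lemma 6 and (7) give $\|e_{\mathbb R}(\pi)\|=1/2$ for proximal $\pi$. With Proposition 3 and (4), this gives the norm formula and the first case of the distance formula.

If $\pi,\pi'$ are not cohomologous, Lemma 5 shows that their orientation functions have opposite signs on a non-null set. Lemma 6 then bounds the distance below by $\frac1{2k}+\frac1{2k'}$, and the triangle inequality gives equality.

These formulas hold for any choice of data $(k,\pi)$. Applying them to two choices for the same $\sigma$ proves uniqueness. ∎

**Proof of B(3).** Let $\sigma$ be a $k$-fold lift of a proximal $\pi$. A cohomology between two cocycles lifts to the $k$-fold cover of the circle. So, by B(2) and (4), the semicohomology classes with real class $e_{\mathbb R}(\sigma)$ are exactly those of the $k$-fold lifts of $\pi$. These lifts are the cocycles $\sigma+\alpha$, where $\alpha:G\to C_k$ is a homomorphism. In the elementary case the same description holds with $\sigma$ trivial and $k=\infty$, by (3).

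Using the lifts $\bar\sigma+\bar\alpha$, we get
$$e_{\mathbb Z}(\sigma+\alpha)=e_{\mathbb Z}(\sigma)+[\delta\bar\alpha].$$
By Lemma 2, it suffices to show that the homomorphism $\alpha\mapsto[\delta\bar\alpha]$ vanishes exactly on coboundaries. If $\alpha$ is a coboundary, then $\sigma+\alpha$ is cohomologous to $\sigma$, so $[\delta\bar\alpha]=0$.

Conversely, let $\delta\bar\alpha=\delta u$ with $u$ bounded and integral. Then $\beta=\bar\alpha-u$ is a bounded real homomorphism. It equals $f\circ r-f\circ s$, where $f(\omega)=\sup_{r(h)=\omega}\beta(h)$. This settles the case $k=\infty$. For finite $k$, the function $kf\bmod1$ is invariant, hence constant. After subtracting a constant, $f$ takes values in $\frac1k\mathbb Z$, so $\alpha$ is a coboundary in $C_k$.

Finally, the possible $k$-fold lifts of $\pi(g)$ are induced by $x\mapsto(\bar\pi(g)(kx)+v(g))/k$ with $v(g)\in\mathbb Z$. They form a cocycle exactly when $c_\pi+\delta v\equiv0\pmod k$. ∎

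## 5. Proof of Theorem C

For $T\in[R]$, let $[T]$ be the full group of the orbit relation of $T$. We use three known results.

- **Ryzhikov** ([Ry]; see [Fr, 382M]). Every $T$ is a product $I_0I_1I_2$ with $I_j\in[T]$ and $I_j^2=1$.
- **Culler** [Cu]. In the free group on $a,b$, the element $[a,b]^n$ is a product of $\lfloor n/2\rfloor+1$ commutators.
- The simplicial volume of $\Sigma_d$ is $4d-4$ for $d\ge1$.

**Proof of C(1).** Semicohomologous cocycles have the same class $\mathrm{Eu}$, by Lemma 2. Conversely, suppose that some $U:[R]\to L^\infty(\Omega,\mathbb Z)$ satisfies
$$(\hat c_\sigma-\hat c_{\sigma'})(S,T)=U(S)\circ T+U(T)-U(ST).\tag{8}$$
The left side vanishes on the fixed set of $T$. Hence $U(1)=0$, and if $I^2=1$ then $2U(I)=0$ on the fixed set of $I$. By Ryzhikov's theorem and (8), $U(T)=0$ on the fixed set of every $T$.

Taking $T=S^{-1}S'$ in (8) shows that $U(S)=U(S')$ on $\{S=S'\}$. Cover $R$ by the graphs of a countable subgroup of $[R]$. We obtain $u:R\to\mathbb Z$ such that $\delta u=c_\sigma-c_{\sigma'}$ and, for each $T$, $U(T)(\omega)=u(T\omega,\omega)$ almost everywhere.

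Suppose $u$ is not essentially bounded. Then there are involutions $I_n\in[R]$, with non-null supports $B_n$, such that $|u|>n$ on one of the two arrows of each 2-cycle of $I_n$. Since $\mu$ is non-atomic, we can shrink the supports so that $\mu(B_{n+1})\le\mu(B_n)/10$.

Delete from $I_n$ the 2-cycles that meet a later $B_m$. This removes measure at most $\frac29\mu(B_n)$. The remaining involutions have disjoint supports, so they combine into one $I\in[R]$. Then $U(I)$ is unbounded, a contradiction. So $u$ is bounded, and Lemma 2 applies. ∎

From now on $R$ is ergodic.

### Simultaneous ping-pong

Let $\pi_1,\pi_2$ be normalized proximal cocycles, possibly equal. Let $\lambda_\omega$ be the law of $(\varphi_1,\varphi_2)$ under $P_\omega$.

**Lemma 7.** *Let $J^1_\omega,J^2_\omega$ be Borel families of proper open arcs with $\lambda_\omega(J^1_\omega\times J^2_\omega)>0$. There is an involution $S\in[R]$ such that, almost everywhere,*
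$$\pi_i(S\omega,\omega)(S^1\setminus J^i_\omega)\subset J^i_{S\omega}\qquad(i=1,2).$$

*Proof.* Call an arrow $g$ an *edge* if $\pi_i(g)(S^1\setminus J^i_{s(g)})\subset J^i_{r(g)}$ for both $i$. Inverses of edges are edges, and units are not edges. Cover $R$ by the graphs of countably many Borel involutions, and choose edges greedily to get a maximal Borel matching. No edge joins two points of the unmatched set $\Omega'$. It suffices to show that $\Omega'$ is null.

Suppose it is not. Let $E$ be the set of pairs $(\eta,\xi)$ of paths from a point $\omega\in\Omega'$ such that, for both $i$, the $\varepsilon$-neighbourhoods of $\varphi_i(\eta)$ and $\varphi_i(\xi)$ lie in $J^i_\omega$. The two paths are independent given $\omega$, so $P^{(2)}(E)>0$ for small $\varepsilon$. By Poincaré recurrence, almost every $(\eta,\xi)\in E$ has $\Theta^n(\eta,\xi)=(\eta^n,\xi^n)\in E$ for infinitely many $n$.

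Almost surely $\varphi_i(\eta)\ne\varphi_i(\xi)$. Choose an open arc $V_i\subset J^i_\omega$ containing $\varphi_i(\xi)$ but not $\varphi_i(\eta)$. By Proposition 4(a), the length of the arc $\pi_i(X_n)^{-1}(S^1\setminus V_i)$ tends to $0$. By 4(b), this arc contains $\varphi_i(\eta^n)$. So at a large return time $n$ it lies in $J^i_{\omega_n}$, for both $i$. Then $X_n$ is an edge joining $\omega_n\in\Omega'$ to $\omega\in\Omega'$, a contradiction. ∎

We apply the lemma to three pairs of arcs $J^1_{j,\omega},J^2_{j,\omega}$, where $j=0,1,2$. For each $i$, the three arcs $J^i_{j,\omega}$ will have disjoint closures and a constant cyclic orientation $\epsilon_i=\pm1$.

- If $\pi_1=\pi_2$, take the same three constant arcs for both, with $\epsilon_1=\epsilon_2=1$.
- If $\pi_1,\pi_2$ are not cohomologous, consider the set of $\omega$ with $P_\omega^{\otimes3}(o_1\neq o_2)>0$. It is non-null by Lemma 5. It is invariant by 4(b) and $p>0$, so it is conull. Exchanging two paths shows that $P_\omega^{\otimes3}(o_1=1,\,o_2=-1)>0$. So we can measurably choose arcs with rational endpoints such that $\epsilon_1=1$, $\epsilon_2=-1$ and $\lambda_\omega(J^1_{j,\omega}\times J^2_{j,\omega})>0$ for each $j$.

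In both cases, Lemma 7 gives involutions $S_0,S_1,S_2\in[R]$ with
$$\pi_i(S_j\omega,\omega)(S^1\setminus J^i_{j,\omega})\subset J^i_{j,S_j\omega}.\tag{9}$$

**Proof of C(3).** Take $\pi_1=\pi_2=\pi$, the proximal cocycle associated with $\sigma$. Let $w=S_{j_1}\cdots S_{j_n}$ be a nonempty reduced word, and choose $j\notin\{j_1,j_n\}$. By (9), $\pi(w\omega,\omega)$ maps $J^1_{j,\omega}$ into $J^1_{j_1,w\omega}$. Since $\pi(\omega,\omega)=\mathrm{id}$, this forces $w\omega\ne\omega$. ∎

### Euler numbers

For a circle cocycle $\pi$, let $\mathcal E_\pi$ be the group of maps $(\omega,x)\mapsto(T\omega,f_\omega(x))$ of $\Omega\times\mathbb R$, where $T\in[R]$, $f_\omega$ lifts $\pi(T\omega,\omega)$, and $f_\omega(0)$ is essentially bounded. This is the extension of $[R]$ by $L^\infty(\Omega,\mathbb Z)$ with class $\mathrm{Eu}(\pi)$. Let $z$ be the central element $(\omega,x)\mapsto(\omega,x+1)$.

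Pushing out along the integral gives the central extension with class $\mathrm{eu}(\pi)$. So Euler numbers are given by the usual formula: lift the images of the standard generators of $\pi_1\Sigma_d$ to $\mathcal E_\pi$; the surface relator then evaluates to some $v\in L^\infty(\Omega,\mathbb Z)$, and $\chi_\pi(\rho)=\int v\,d\mu$. This fixes our orientation convention.

Since $\mu$ is invariant, $Q(T,f)=\int f_\omega(0)\,d\mu$ is a quasimorphism on $\mathcal E_\pi$. Its homogenization $\tau(a)=\lim Q(a^n)/n$ satisfies
$$\tau(va)=\tau(a)+\int v\,d\mu\qquad(v\in L^\infty(\Omega,\mathbb Z)).\tag{10}$$

**Lemma 8.** *For every $W\in[R]$, $\tau$ is a homomorphism on the preimage of $[W]$.*

*Proof.* The Markov–Kakutani theorem gives probability measures with $\pi(W\omega,\omega)_*m_\omega=m_{W\omega}$. Their distribution functions satisfy (3) for all arrows within $W$-orbits. Hence $(T,f)\mapsto\int D_{T\omega}(f_\omega(0))\,d\mu$ is a homomorphism on the preimage of $[W]$. It is within distance $1$ of $Q$, so it equals $\tau$. ∎

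**Proposition 9.** *Let $S_0,S_1,S_2$ be as in (9), let $n\ge1$, and put $d=\lfloor n/2\rfloor+2$. There is $\rho_n:\pi_1\Sigma_d\to[R]$ with $\chi_{\pi_i}(\rho_n)=n\epsilon_i$ for both $i$.*

*Proof.* Put $W=S_0S_1S_2$, $A=S_0S_1$ and $B=S_2S_1$. Then
$$[A,B]=ABA^{-1}B^{-1}=W^2.$$
By Ryzhikov's theorem, $W^n=I_0I_1I_2$ with $I_j\in[W]$ and $I_j^2=1$. The elements $C=I_0I_1$ and $D=I_2I_1$ of $[W]$ likewise satisfy $[C,D]=W^{2n}$. Thus
$$[A,B]^n[D,C]=1.$$
By Culler's theorem, the left side is a product of $d$ commutators of words in $A,B,C,D$. This defines $\rho_n$.

Fix $i$, and write $\pi=\pi_i$ and $\epsilon=\epsilon_i$. Let $J(t)=(t-\frac1{10},t+\frac1{10})\subset\mathbb R$. Conjugating $\pi$ does not change its Euler numbers. So we may assume that $J^i_{j,\omega}$ is the image of $J(\epsilon j/3)$ for all $\omega$.

Let $t=\epsilon j/3$, and let $L$ be the closed interval between $J(t)$ and $J(t+1)$. By (9), $S_j$ has a lift $\tilde S_j\in\mathcal E_\pi$ whose fibre maps send $L$ into $J(t+1)$. They send $L-1$ into $J(t)$, so the image of $J(t)$ contains $L$. Hence, in every fibre, $\tilde S_j^2$ sends some point of $J(t)$ into $J(t+1)$. Since $\tilde S_j^2$ is fibrewise an integer translation,
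$$\tilde S_j^2=z.$$

Apply $\tilde S_2,\tilde S_1,\tilde S_0$ in turn to $J(0)$. The successive images lie in the intervals with centres
$$\tfrac23,\ \tfrac43,\ 2\quad(\epsilon=1),\qquad\qquad\tfrac13,\ \tfrac23,\ 1\quad(\epsilon=-1).$$
Iterating shows that $\tilde W=\tilde S_0\tilde S_1\tilde S_2$ has $\tau(\tilde W)=(3+\epsilon)/2$. For $\tilde A=\tilde S_0\tilde S_1$ and $\tilde B=\tilde S_2\tilde S_1$ we get
$$[\tilde A,\tilde B]=\tilde W\,\tilde S_0^{-1}\tilde S_1^{-1}\tilde S_2^{-1}=\tilde W^2z^{-3},\qquad\text{so}\qquad\tau([\tilde A,\tilde B]^n)=n\epsilon.$$

Choose any lifts $\tilde C,\tilde D$, and lift Culler's words using $\tilde A,\tilde B$. The relator evaluates to $v$, where $[\tilde A,\tilde B]^n=v\,[\tilde C,\tilde D]$. By Lemma 8, $\tau([\tilde C,\tilde D])=0$. So (10) gives $\int v\,d\mu=n\epsilon$. ∎

**Proof of C(2).** Put $\Delta=\|e_{\mathbb R}(\sigma)-e_{\mathbb R}(\sigma')\|$. Passing to $[R]$ and integrating defines a linear map $H^2_b(R;\mathbb R)\to H^2([R];\mathbb R)$. It sends $e_{\mathbb R}$ to $\mathrm{eu}$ and does not increase seminorms. So $\|\mathrm{eu}(\sigma)-\mathrm{eu}(\sigma')\|\le\Delta$. If both cocycles are elementary, all three quantities in the statement vanish.

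Otherwise, write $e_{\mathbb R}(\sigma)=e_{\mathbb R}(\pi_1)/k$ and $e_{\mathbb R}(\sigma')=e_{\mathbb R}(\pi_2)/k'$ with $\pi_1,\pi_2$ proximal. Take $\pi_1=\pi_2$ if the associated proximal cocycles are cohomologous, or if one of $k,k'$ is infinite. Proposition 9 and Theorem B(2) give
$$|\chi_\sigma(\rho_n)-\chi_{\sigma'}(\rho_n)|=n\left|\frac{\epsilon_1}k-\frac{\epsilon_2}{k'}\right|=2n\Delta.$$
The homomorphism $\rho_1$ has genus two and is the required $\rho$. For general $n$, the surface has simplicial volume at most $2n+4$. Hence
$$\|\mathrm{eu}(\sigma)-\mathrm{eu}(\sigma')\|\ge\frac{2n\Delta}{2n+4}.$$
Letting $n\to\infty$ completes the proof. ∎

**Remark 10.** On a group generating $R$, even the *bounded* integrated class can vanish for a non-elementary cocycle. Let $\varrho$ be the projective action of $\Gamma=\mathrm{PGL}_2(\mathbb Z)$ on $S^1$, with orientation character $w:\Gamma\to\mathbb Z/2$, and let $\iota(x)=-x$. Let $\Omega_0$ be a Bernoulli shift of $\Gamma$. The action on $\Omega=\Omega_0\times\mathbb Z/2$, through $w$ on the second factor, is essentially free and ergodic. Define
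$$\sigma(\gamma,(\omega,i))=\iota^{\,i+w(\gamma)}\varrho(\gamma)\,\iota^{\,i}.$$
Then $O_\sigma$ takes opposite values over the two halves of $\Omega$, so by (7) the integrated class in $H^2_b(\Gamma;\mathbb R)$ is zero. But $\sigma$ is non-elementary, since averaging an invariant family over $\Omega_0\times\{0\}$ would give a $\mathrm{PSL}_2(\mathbb Z)$-invariant probability measure on $S^1$. So $\mathrm{eu}(\sigma)\neq0$ by Theorems B and C.
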